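# Asymptotically optimal codes for one deletion and one substitution, and optimal non-binary single-edit codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every fixed alphabet, we construct polynomial-time encodable and decodable codes that uniquely correct one deletion and one substitution with redundancy $2\log n+O(\sqrt{\log n\log\log n})$. The coefficient 2 is optimal. The best previous coefficient was 3 for existence and for lists of size two, and 4 for explicit uniquely decodable codes. Our bound also holds for one deletion and one adjacent transposition, and for bounded bursts. We also construct $q$-ary single-edit codes with redundancy $\log n+O(\log q)$ and linear-time algorithms. This removes the $\log\log n$ term from the previous bounds and is optimal up to an additive constant for fixed $q$.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$. Logarithms are to base 2, and the redundancy of $\mathcal C\subseteq\Sigma^n$ is $n\log q-\log|\mathcal C|$ bits. Gabrys, Guruswami, Ribeiro and Wu [1] studied codes for deletions combined with other errors. We improve both of their theorems on substitutions, beyond the bounds obtained since.

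### 1.1 One deletion and one substitution

Redundancy $2\log n-O(1)$ is necessary ([2]; see also Section 6). To our knowledge, the best upper bounds were the following.

| Source | Redundancy | Guarantee |
|---|---|---|
| Smagloy, Welter, Wachter-Zeh, Yaakobi [2] | $6\log n+8$ | binary, explicit |
| Gabrys, Guruswami, Ribeiro, Wu [1] | $4\log n+O(\log\log n)$ | binary, list size two |
| Song, Cai, Nguyen [3] | $3\log n+4$ | binary, list size two |
| Sun, Ge [4] | $4\log n+O(\log\log n)$ | binary, explicit |
| Bui, Wang, Hagiwara, Vu [5]; Xie, Chen [6] | $4\log n+O(\log\log n)$ | polynomial time; any fixed $q$ in [6] |
| Gabrys, Singhvi, Yaakobi [7] | $4\log n+O(1)$ | binary, polynomial time |
| En Gad [8] | $3\log n+O(\log\log n)$ | any fixed $q$, existence |

The codes of [5–8] correct any two edits. For one deletion and one substitution, we determine the optimal leading term.

A *$k$-edit* replaces a substring of length at most $k$ by a word of length at most $k$. The channel $\mathcal E_k$ applies at most one length-changing $k$-edit and at most one length-preserving $k$-edit. The two edits may come in either order and may overlap.

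**Theorem 1.** Fix $q\ge2$ and $k\ge1$. For all sufficiently large $n$, there is a code in $\Sigma^n$ that is uniquely decodable on $\mathcal E_k$ and has redundancy
$$2\log n+O_{q,k}\big(\sqrt{\log n\,\log\log n}\big).$$
It can be constructed, encoded and decoded in deterministic polynomial time.

The case $k=1$ is one deletion or insertion together with one substitution. The case $k=2$ includes one deletion together with one adjacent transposition.

### 1.2 One edit over a non-binary alphabet

A single edit is one deletion, insertion or substitution. Levenshtein [9] showed that the optimal binary redundancy is $\log n+O(1)$, and $\log n-O_q(1)$ is a lower bound for every $q$.

Following Cai, Chee, Gabrys, Kiah and Nguyen [10], the paper [1] obtained $\log n+\log\log n+7+o(1)$ for $q=4$, and $\log n+O_q(\log\log n)$ in general. Ye and Ge [11] recently obtained $\log n+O_{q,k}(1)$ for one *length-changing* $k$-edit, which excludes substitutions. They asked whether the same holds for an arbitrary $k$-edit. We answer this for $k=1$.

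**Theorem 2.** For all $q\ge2$ and $n\ge1$, there is a single-edit correcting code in $\Sigma^n$ with redundancy at most $\log n+4\log q+6$. For $q=4$, redundancy $\log n+12$ suffices. There is also a systematic single-edit code for messages in $\Sigma^n$ with redundancy at most $\log n+8\log q+6$. For fixed $q$, its encoder and decoder use $O(n)$ arithmetic operations.

### 1.3 Ideas and credit

Theorem 1 uses two sketches, each of $(1+o(1))\log n$ bits.

The first locates the deletion approximately, whatever the substitution does. For each short pattern, consider the sum of the positions where it occurs. As in Brakensiek, Guruswami and Zbarsky [12], the errors create or destroy occurrences of only a few patterns. Our observation is that, on a typical word, all the other patterns measure approximately *the same number*: the distance between two candidate deletion positions. So each pattern only needs to store one Chinese-remainder residue of its measurement, and the damaged patterns cost almost nothing.

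The second sketch handles what remains, which is a difference confined to three short windows. It combines one Varshamov–Tenengolts (VT) sum of block labels with Behrend's sphere construction [13]. The labels come from syndrome compression [14]. A related result in the Hamming metric, reported in [6] and not used here, is Yekhanin's construction of $q$-ary two-substitution codes with redundancy $2\log n+O(\sqrt{\log n})$.

The encoder uses sequence replacement [15] and enumerative coding [16]. It protects the sketches with a short greedy code, as in [6].

Theorem 2 combines the symbol weights of [1] with the descent statistic of Tenengolts [17]. We multiply the weight of a symbol by the number of descents before it, rather than by its position.

**Notation.** We write $[n]=\{1,\dots,n\}$, $x_T$ for the restriction of $x$ to an interval $T$, and $\mathbf 1[\cdot]$ for an indicator. In Sections 2–6, $q$ and $k$ are fixed, implied constants may depend on them, and $n$ is sufficiently large. Put
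$$\lambda=\lceil\log\log n\rceil,\qquad R=\Big\lceil\sqrt{\lambda\lceil\log n\rceil}\,\Big\rceil .$$

## 2. The shape of a confusable pair

A *link* from $x\in\Sigma^n$ to $x'\in\Sigma^n$ consists of integers $\delta,p,p',r,r'$, with $1\le|\delta|\le k$ and $1\le p\le p'\le n+1$, that have the following property. Call $p,p',r,r'$ the *sites*, and let
$$\phi(i)=i-\delta\cdot\mathbf 1[p<i<p'].$$
Then
$$x_i=x'_{\phi(i)}\quad\text{for every }i\in[n]\text{ at distance more than }3k\text{ from all sites.}\tag{1}$$
On these positions, $\phi$ is strictly increasing and takes values in $[n]$. The *gap* of the link is $D=p'-p$.

Two words of the same length $t$ are *close* if they have a common subsequence of length at least $t-30k$. A word of length $t\ge1$ is close to at most $(qt)^{60k}$ words.

**Lemma 3.**

(a) If $x,x'\in\Sigma^n$ have a common output under $\mathcal E_k$, there is a link from one of them to the other.

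(b) If there is a link from $x$ to $x'$, there is a link from each prefix of $x$ to the prefix of $x'$ of the same length.

(c) If there is a link from $x$ to $x'$, then $x_T$ and $x'_T$ are close for every interval $T\subseteq[n]$.

*Proof.* (a) Let $y$ be the common output. Let $r,r'$ be the starting indices of the length-preserving edits, each measured in the word to which it is applied. Choose the index arbitrarily if the edit is absent.

If $|y|=n$, no length-changing edit occurred, and we take $p=p'=\delta=1$.

Otherwise let $\delta=n-|y|$, and let $p,p'\in[n+1]$ be the starting indices of the length-changing edits. Exchanging the words if necessary, assume $p\le p'$. A symbol $x_i$ at distance more than $2k$ from $p$ and $r$ is touched by neither edit, so
$$x_i=y_{i-\delta\mathbf 1[i>p]}.$$
The same holds for $x'$ with $p',r'$. Now let $i$ be at distance more than $3k$ from all sites.

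- If $i<p$, then $x_i=y_i=x'_i$.
- If $p<i<p'$, then $x_i=y_{i-\delta}=x'_{i-\delta}$.
- If $i>p'$, then $x_i=y_{i-\delta}=x'_i$.

(b) For prefixes of length $t$, replace $p,p'$ by $\min(p,t+1)$ and $\min(p',t+1)$.

(c) Remove from $T$ its first $k$ positions, its last $k$ positions, and all positions within $3k$ of a site. This removes at most $2k+4(6k+1)\le30k$ positions. The map $\phi$ sends the rest increasingly into $T$, and (1) applies. ∎

## 3. The first sketch: bounding the gap

Let $\ell$ be the least integer with $m:=q^\ell\ge\log n$, and let $\Lambda=\lceil\log n\rceil^2$. A *pattern* is a word $\tau\in\Sigma^\ell$. Write $\operatorname{occ}_\tau(w)$ for the number of occurrences of $\tau$ as a substring of $w$, overlaps included. Call $x\in\Sigma^n$ *regular* if
$$\left|\operatorname{occ}_\tau(w)-\frac{|w|}{m}\right|\le\Lambda\sqrt{|w|}\tag{2}$$
for every pattern $\tau$ and every substring $w$ of $x$.

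Let $S_\tau(x)$ be the sum of the starting positions of the occurrences of $\tau$ in $x$. Put $B=8(8k+2\ell+1)=O(\lambda)$.

**Lemma 4.** Suppose $x$ is regular and there is a link from $x$ to $x'$ with gap $D$. Then all but at most $B$ patterns satisfy
$$\big|mS_\tau(x)-mS_\tau(x')-\delta D\big|\le km\Lambda\sqrt D.\tag{3}$$

*Proof.* Call $\tau$ *spoiled* if it has an occurrence in $x$ or $x'$ that starts within distance $4k+\ell$ of a site. There are two words and four sites, so at most $B$ patterns are spoiled.

Let $\tau$ be unspoiled. We claim that $\phi$ maps its starting positions in $x$ bijectively onto its starting positions in $x'$.

Suppose $\tau$ starts at $i$ in $x$. The positions $i,\dots,i+\ell-1$ are at distance more than $3k$ from all sites, and no site separates them. By (1), $\tau$ starts at $\phi(i)$ in $x'$.

Conversely, suppose $\tau$ starts at $i'$ in $x'$, and put $i=i'+\delta\mathbf 1[p<i'<p']$. The positions $i,\dots,i+\ell-1$ lie in $[n]$, are at distance more than $3k$ from all sites, and lie on the same side of each site as $i'$. Hence $\phi(i)=i'$, and by (1) $\tau$ starts at $i$ in $x$. This proves the claim.

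No occurrence of $\tau$ starts within $\ell$ of $p$ or $p'$. So the occurrences moved by $\phi$ are exactly those contained in $w=x_p\cdots x_{p'-1}$, and
$$S_\tau(x)-S_\tau(x')=\delta\operatorname{occ}_\tau(w).$$
Since $|w|=D$, inequality (2) gives (3). ∎

**Proposition 5.** There are an integer $W\le(\log n)^{O(1)}$ and a polynomial-time computable sketch $\sigma_1$ on $\Sigma^n$, of $\log n+O(R)$ bits, with the following property. If $x$ is regular and $\sigma_1(x)=\sigma_1(x')$, then every link from $x$ to $x'$ has gap at most $W$.

*Proof.* **Scales.** Define
$$a_*=\lceil4\log(2km\Lambda)\rceil=O(\lambda),\qquad a_0=\lceil\log n\rceil,\qquad a_j=\lceil2a_{j-1}/3\rceil .$$
The sequence decreases strictly while it is at least 3, and $a_j\le(2/3)^ja_0+2$. Let $J=O(\lambda)$ be the last index with $a_J\ge a_*$. Then $a_J<3a_*/2$, so
$$W:=3\cdot2^{a_J}\le(\log n)^{O(1)}.$$

**The sketch.** For $1\le j\le J$, put
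$$u_j=a_{j-1}-a_j+\lceil\log 4k\rceil,\qquad v_j=\Big\lceil\sqrt{a_{j-1}/\lambda}\,\Big\rceil+2\lambda,\qquad s_j=\lceil u_j/v_j\rceil .$$
For large $n$ we have $s_j+B\le\log n\le m$. Let $\mathcal P_j$ consist of the first $s_j+B$ patterns.

Assign distinct primes $\pi_{j,\tau}\in(2^{v_j},2^{v_j+1})$ to the patterns $\tau\in\mathcal P_j$. By Chebyshev's estimate this interval contains $\Omega(2^{v_j}/v_j)$ primes, which is enough because $2^{v_j}\ge\log^2n$. The primes are $n^{o(1)}$, so they can be found by direct search.

The sketch $\sigma_1(x)$ lists the residues
$$\left\lfloor \frac{mS_\tau(x)}{2^{a_j}}\right\rfloor \bmod 4\pi_{j,\tau}\qquad(1\le j\le J,\ \tau\in\mathcal P_j).$$

**Length.** The number of bits used at scale $j$ is at most
$$(s_j+B)(v_j+3)\le u_j+O(u_j/v_j+Bv_j)=u_j+O\big(\sqrt{\lambda a_{j-1}}+\lambda^2\big).$$
The sum of the $u_j$ telescopes to at most $a_0+O(J)$. Also $\sum_j\sqrt{a_{j-1}}=O(\sqrt{\log n})$, by geometric decay. The total is at most $\log n+O(R+\lambda^3)=\log n+O(R)$.

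**Correctness.** Suppose the sketches agree and some link has gap $D>W$. Since $D\le n$, there is $j\in[J]$ with
$$3\cdot2^{a_j}<D\le3\cdot2^{a_{j-1}}.$$
Put $L=2^{a_j}$. From $a_{j-1}\le3a_j/2$ and $a_j\ge a_*$ we get
$$km\Lambda\sqrt D\le2km\Lambda\,L^{3/4}\le L.$$
Let $z_\tau=\lfloor mS_\tau(x)/L\rfloor-\lfloor mS_\tau(x')/L\rfloor$. By Lemma 4, at least $s_j$ patterns $\tau\in\mathcal P_j$ satisfy
$$|z_\tau-\delta D/L|<2.\tag{4}$$

Each $z_\tau$ is a multiple of $4\pi_{j,\tau}$. An open interval of length 4 contains at most one multiple of 4. Therefore all the $z_\tau$ satisfying (4) equal one integer $z$. By (4) and the choice of $j$,
$$0<|z|<3k\,2^{a_{j-1}-a_j}+2\le2^{u_j}.$$
But $z$ is divisible by $s_j$ distinct primes, whose product exceeds $2^{s_jv_j}\ge2^{u_j}$. This is a contradiction. ∎

## 4. The second sketch: three short windows

We need a colouring form of Behrend's construction.

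**Lemma 6.** Let $G\le(\log n)^{O(1)}$ be a positive integer. There is a polynomial-time computable colouring $c$ of $\{0,\dots,n+1\}$, with colours of $O(R)$ bits, such that:

1. Consecutive integers have different colours.
2. Suppose $c(y_1)=c(y_2)=c(y_3)$, and integers $e_1,e_2,e_3$ satisfy
$$e_1+e_2+e_3=0,\qquad 1\le|e_1|,|e_2|\le G,\qquad |e_1y_1+e_2y_2+e_3y_3|\le G.$$
Then $y_1=y_2$.

*Proof.* Put $K=2^R$, $Q=2GK$ and $d=\lceil(\log n)/R\rceil$, so that $Q^d\ge2n$. Let $Y\in\{0,\dots,Q-1\}^d$ be the vector of base-$Q$ digits of $y$. Define
$$c(y)=\big(y\bmod(G+1),\ \lfloor Y/K\rfloor,\ \|Y\|_2^2\big),$$
with the floor taken coordinatewise. This takes $O(\log G+d\log(2G)+\log(dQ^2))=O(R)$ bits. The first component gives property 1.

For property 2, the first component shows that $\sum_i e_iy_i$ is divisible by $G+1$. Its absolute value is at most $G$, so it is zero. Consider the integer vector
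$$V=\sum_i e_iY_i=e_1(Y_1-Y_3)+e_2(Y_2-Y_3).$$
By the second component, every coordinate of $V$ has absolute value less than $2GK=Q$. Also $\sum_{t=0}^{d-1}V_tQ^t=\sum_ie_iy_i=0$. The lowest nonzero coordinate of $V$ would have to be divisible by $Q$, so $V=0$. Thus
$$e_1Y_1+e_2Y_2=(e_1+e_2)Y_3.$$
The three vectors have a common squared norm $\rho$. Taking squared norms gives $2e_1e_2\langle Y_1,Y_2\rangle=2e_1e_2\rho$. Hence $\|Y_1-Y_2\|_2^2=0$. ∎

**Proposition 7.** For every positive integer $W\le(\log n)^{O(1)}$, there is a polynomial-time computable sketch $\sigma_2$ on $\Sigma^n$, of $\log n+O(R)$ bits, with the following property. If there is a link from $x$ to $x'$ with gap at most $W$, and $\sigma_2(x)=\sigma_2(x')$, then $x=x'$.

*Proof.* **Block labels.** Partition $[n]$ into consecutive blocks $T_1,T_2,\dots$ of length $W+6k+1$, the last possibly shorter.

Regard a word $w$ of length $t\le W+6k+1$ as an integer in base $q$. Let $\pi(w)$ be the least prime dividing none of the differences $w-w'$, where $w'\ne w$ is close to $w$. These differences have at most $(qt)^{60k}\,t\log q$ prime factors in total. So $\pi(w)\le(\log n)^{O(1)}$, and it can be found by direct search.

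Encode the pair $(\pi(w),\,w\bmod\pi(w))$ as an integer $h(w)\in[0,H)$, where $H\le(\log n)^{O(1)}$ is an integer. Distinct close words have different labels $h$. Set
$$g_b(x)=\begin{cases}h(x_{T_b})&b\text{ even},\\ H\cdot h(x_{T_b})&b\text{ odd}.\end{cases}$$

**The sketch.** Apply Lemma 6 with $G=12H^2$. Encode the triple
$$\chi(b)=\big(c(b-1),\,c(b),\,c(b+1)\big)$$
as an integer in $[1,\Pi)$, where $\Pi$ is a prime with $G<\Pi\le2^{O(R)}$. The sketch $\sigma_2(x)$ consists of
$$\sum_b b\,g_b(x)\bmod Gn\qquad\text{and}\qquad\sum_b\chi(b)^i\,g_b(x)\bmod\Pi\quad(0\le i\le5).$$
It has $\log n+O(R)$ bits.

**Clusters.** Suppose $x\ne x'$ satisfy the hypotheses. Put $\Delta_b=g_b(x)-g_b(x')$, so that $|\Delta_b|<H^2$. Call $b$ *changed* if $x_{T_b}\ne x'_{T_b}$. By Lemma 3(c), $b$ is changed exactly when $\Delta_b\ne0$.

By (1), the two words agree outside the intervals
$$[p-3k,\,p'+3k],\qquad[r-3k,\,r+3k],\qquad[r'-3k,\,r'+3k].$$
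Each interval meets at most two blocks, which are consecutive. So the changed indices can be partitioned into at most three nonempty *clusters* $C_i$, each a single index or two consecutive indices.

Let $e_i=\sum_{b\in C_i}\Delta_b$. For even $b$ we have $|\Delta_b|<H$, and for odd $b$ the number $\Delta_b$ is a multiple of $H$. Two consecutive nonzero terms therefore cannot cancel, and
$$1\le|e_i|\le G.$$

**What the sketch gives.** There are at most six changed indices, so $|\sum_b b\Delta_b|<Gn$. The first component of the sketch then yields
$$\sum_b b\,\Delta_b=0.\tag{5}$$
At most six values of $\chi$ occur on changed indices. The other components, and the invertibility of a Vandermonde matrix modulo $\Pi$, show that $\sum_{b:\chi(b)=\gamma}\Delta_b\equiv0\pmod\Pi$ for every $\gamma$. These sums have absolute value less than $\Pi$, so
$$\sum_{b:\,\chi(b)=\gamma}\Delta_b=0\quad\text{for every }\gamma.\tag{6}$$
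In particular, $\sum_ie_i=0$.

**Contradiction.** By (6), each changed index shares its value of $\chi$ with another changed index. By property 1 of Lemma 6, that index lies in a different cluster.

Join two clusters if they contain indices with the same $\chi$. This graph has at most three vertices and no isolated vertex. So it has two or three vertices, and one of them, say $C_1$, is adjacent to all the others. Choose $y_1\in C_1$ and $y_2\in C_2$ with $\chi(y_1)=\chi(y_2)$.

- If there are two clusters, put $y_3=y_1$ and $e_3=0$.
- If there are three, choose $b\in C_1$ and $b'\in C_3$ with $\chi(b)=\chi(b')$, and put $y_3=b'+(y_1-b)$. Since $|y_1-b|\le1$, the definition of $\chi$ gives $c(y_3)=c(y_1)$.

In both cases $c(y_1)=c(y_2)=c(y_3)$, and every index in $C_i$ is within 2 of $y_i$. By (5),
$$\Big|\sum_ie_iy_i\Big|=\Big|\sum_i\sum_{b\in C_i}(y_i-b)\Delta_b\Big|\le2\cdot6H^2=G.$$
Lemma 6 gives $y_1=y_2$. This is impossible because $C_1$ and $C_2$ are disjoint. ∎

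## 5. Encoding into regular words

**Lemma 8.** There is an injection from $\Sigma^{n-2}$ into the regular words of $\Sigma^n$. The map, its inverse, and membership in its image are computable in polynomial time.

*Proof.* Let $f=\lceil\log_q(n+1)\rceil$. Call a word $w$ of length $t\in[n]$ *$\tau$-skewed* if
$$|\operatorname{occ}_\tau(w)-t/m|>\tfrac12\Lambda\sqrt t.$$

**Skewed words are compressible.** We use McDiarmid's inequality [18]. If changing one of $t$ independent variables changes a function by at most $\ell$, then the function deviates from its mean by at least $\alpha$ with probability at most $2\exp(-2\alpha^2/(t\ell^2))$.

For uniform $w\in\Sigma^t$, this applies to $\operatorname{occ}_\tau(w)$, whose mean is within $\ell/m\le1$ of $t/m$. Taking $\alpha=\Lambda\sqrt t/3$, the fraction of $\tau$-skewed words is at most
$$2\exp\big(-2\Lambda^2/(9\ell^2)\big)\le q^{-5f}.$$
Hence a $\tau$-skewed word has length $t\ge5f$, and its lexicographic rank among the $\tau$-skewed words of that length fits in $t-5f$ symbols.

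Ranking and unranking take polynomial time. Indeed, the $\tau$-skewed words with a given prefix can be counted by dynamic programming. The state is the position, the last $\ell-1$ symbols, and the number of occurrences so far.

**Replacement.** Start with $z$ equal to the message followed by $0$, so $|z|=n-1$. While $z$ has a $\tau$-skewed substring for some $\tau$, choose the first such substring and pattern in a fixed order. Let $t$ be the length of the substring. Delete it, and append:

- its rank, in $t-5f$ symbols;
- its starting position, the index of $\tau$, and $t$, in $f$ symbols each;
- the symbol $1$.

Each step shortens $z$ by $2f-1\ge f$, so the process stops within $n$ steps. It is reversible. A final $1$ signals a record, which can be read from the right and undone. A final $0$ signals that the initial word has been reached.

If no step was made, output $0z$. Otherwise output $1$, then $|z|$ in $f$ symbols, then $z$. This has length at most $n$. Pad it to length $n$ with a prefix of the periodic repetition of a fixed de Bruijn cycle of order $\ell$, which is a cyclic word of length $m$ containing every pattern exactly once.

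**Regularity.** A substring of the output of length $t\ge1$ has at most three pieces, lying in the header, in $z$, and in the padding. Their contributions to the left side of (2) are at most $f+1$, $\frac12\Lambda\sqrt t$ and $2$, respectively. At most $2\ell$ occurrences cross between pieces. Since $f+3+2\ell\le\Lambda/2$, the output is regular.

To test membership in the image, run the inverse procedure, rejecting if a record is malformed or the length exceeds $n$. Then re-encode and compare. ∎

## 6. Proof of Theorem 1

Let $N$ be the desired block length. For a sufficiently large constant $C$, put
$$s=\left\lceil\frac{2\log N+C\sqrt{\log N\log\log N}}{\log q}\right\rceil,\qquad n=N-s.$$
Let $\sigma=(\sigma_1,\sigma_2)$ be the sketches on $\Sigma^n$ from Propositions 5 and 7, with $W$ as in Proposition 5. Together they have at most $2\log n+O(R)$ bits.

Greedily choose $A\subseteq\Sigma^s$ in which no two distinct words are close, with $|A|\ge q^s/(qs)^{60k}$. This takes polynomial time because $q^s=N^{2+o(1)}$. For large $C$, the set $A$ has at least as many elements as there are bit strings of the length of $\sigma$. Let $\iota$ map those strings injectively into $A$, in lexicographic order.

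**Encoding.** Map a message in $\Sigma^{n-2}$ to a regular word $x$ by Lemma 8, and output the concatenation $x\,\iota(\sigma(x))$. The redundancy is $(s+2)\log q$, as required.

**Uniqueness.** Suppose the codewords $x\,\iota(\sigma(x))$ and $x'\,\iota(\sigma(x'))$ have a common output. By Lemma 3(a), we may assume there is a link from the first to the second. By Lemma 3(c), their suffixes of length $s$ are close, hence equal. So $\sigma(x)=\sigma(x')$.

By Lemma 3(b), there is a link from $x$ to $x'$. Its gap is at most $W$ by Proposition 5. Proposition 7 then gives $x=x'$.

**Decoding.** Only $O(N^2)$ words of length $N$ can produce a given output. Enumerate them, and test each for membership in the code using Lemma 8 and the sketches. Exactly one distinct word passes, and Lemma 8 recovers its message. ∎

**Optimality of the coefficient 2.** We recall the packing bound (cf. [2]). Consider a length-$n$ code for one deletion and one substitution with any fixed list size $L\ge1$. All but $q^ne^{-\Omega(n)}$ words have at least $n/4$ runs.

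Deleting from the $i$th and from the $j$th run of a word gives two words at Hamming distance $|i-j|$. Using every third run, we get at least $n/12$ disjoint Hamming balls of radius one, each of size at least $n$. All their elements are possible outputs. Therefore
$$|\mathcal C|\le 12Lq^{n-1}/n^2+q^ne^{-\Omega(n)},$$
and the redundancy is at least $2\log n-O(1)$. Theorem 1 thus also determines the optimal leading term for the list-size-two problem of [1, 3].

## 7. Proof of Theorem 2

Now $q\ge2$ and $n\ge1$ are arbitrary. By convention, every word is preceded by the symbol $0$ and followed by the symbol $q-1$. These boundary symbols create no descents and are not included in sums. For $x\in\Sigma^n$ and $a\in\Sigma$, define
$$d_i(x)=\sum_{j=1}^i\mathbf 1[x_{j-1}>x_j],\qquad \omega(a)=q(q-1)+a,\qquad F(x)=\sum_{i=1}^n\omega(x_i)\,d_i(x).$$
Note that $q(q-1)\le\omega(a)<q^2$. Let $\pi$ be the least odd prime with $\pi\ge q$. By Bertrand's postulate, $\pi<2q$. The sketch is
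$$\psi(x)=\Big(\sum_i x_i\bmod\pi,\ \ \sum_i x_i^2\bmod\pi,\ \ d_n(x)\bmod3,\ \ \sum_i d_i(x)\bmod2,\ \ F(x)\bmod q(q+1)n\Big).$$

**Lemma 9.** If $x,x'\in\Sigma^n$ have a common output under at most one edit, and $\psi(x)=\psi(x')$, then $x=x'$.

*Proof.* The output length determines the type of edit. Two distinct words with a common supersequence of length $n+1$ have a common subsequence of length $n-1$, obtained by deleting both inserted symbols. So it suffices to treat deletions and substitutions. Let $y$ be the common output.

**Deletions.** Suppose $x$ arises from $y$ by inserting $a$ between $y_j$ and $y_{j+1}$. The number of descents increases by
$$\varepsilon=\mathbf 1[y_j>a]+\mathbf 1[a>y_{j+1}]-\mathbf 1[y_j>y_{j+1}]\in\{0,1\},$$
and
$$F(x)-F(y)=\omega(a)\big(d_j(y)+\mathbf 1[y_j>a]\big)+\varepsilon\sum_{i>j}\omega(y_i).\tag{7}$$
By the first and third components of $\psi$, the word $x'$ arises by inserting the same symbol $a$, with the same $\varepsilon$, after some $y_{j'}$. We may assume $t=j'-j\ge1$.

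Let $\nu$ be the number of descents in the word $w=a\,y_{j+1}\cdots y_{j'}\,a$. Subtracting the two instances of (7) gives
$$F(x)-F(x')=\varepsilon\sum_{j<i\le j'}\omega(y_i)-\omega(a)(\nu-\varepsilon).\tag{8}$$
Since $0\le\nu\le t+1\le n$, this has absolute value at most $q^2n$. By the last component of $\psi$, it is zero.

If $\varepsilon=0$, then $\nu=0$. So $w$ is nondecreasing, and it begins and ends with $a$. Hence $w$ is constant and $x=x'$.

Suppose $\varepsilon=1$. Along $w$, each of the $\nu$ descents lowers the symbol by at least 1, and each of the other $t+1-\nu$ steps raises it by at most $q-1$. The total change is zero, so $\nu\le(q-1)(t+1-\nu)$. This gives $\nu-1<(q-1)t/q$, and hence
$$\omega(a)(\nu-1)<q(q-1)t\le\sum_{j<i\le j'}\omega(y_i).$$
So (8) is positive, a contradiction.

**Substitutions.** If one of $x,x'$ equals $y$, the first component of $\psi$ shows that the other does too. Otherwise, let $x$ arise by replacing $y_j=c$ by $a\ne c$, and $x'$ by replacing $y_{j'}=c'$ by $a'\ne c'$. Modulo $\pi$,
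$$a-c\equiv a'-c'\not\equiv0,\qquad a^2-c^2\equiv a'^2-c'^2.$$
Thus $a+c\equiv a'+c'$, and so $a=a'$ and $c=c'$. If $j=j'$ we are done, so assume $t=j'-j\ge1$. Put
$$\eta=\mathbf 1[y_{j-1}>a]-\mathbf 1[y_{j-1}>c],\qquad \zeta=\mathbf 1[a>y_{j+1}]-\mathbf 1[c>y_{j+1}],\qquad\varepsilon=\eta+\zeta,$$
and define $\eta',\zeta',\varepsilon'$ in the same way at $j'$. The difference $d_i(x)-d_i(y)$ equals $0$ for $i<j$, equals $\eta$ for $i=j$, and equals $\varepsilon$ for $i>j$. Therefore
$$F(x)-F(y)=(a-c)\,d_j(y)+\omega(a)\eta+\varepsilon\sum_{i>j}\omega(y_i).\tag{9}$$

Let $\theta=\operatorname{sign}(c-a)$. Then $\eta,\eta'\in\{0,\theta\}$ and $\zeta,\zeta'\in\{0,-\theta\}$. So $\varepsilon,\varepsilon'\in\{-1,0,1\}$, and the third component of $\psi$ gives $\varepsilon=\varepsilon'$. If $\varepsilon\ne0$, then $\varepsilon$ and $\theta$ determine $\eta$, so $\eta=\eta'$. If $\varepsilon=0$, the fourth component gives $\eta=\eta'$. In both cases (9) yields
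$$F(x)-F(x')=\varepsilon\sum_{j<i\le j'}\omega(y_i)-(a-c)\big(d_{j'}(y)-d_j(y)\big).$$
This has absolute value less than $q(q+1)n$, so it is zero.

If $\varepsilon\ne0$, the first term has absolute value at least $q(q-1)t$, and the second at most $(q-1)t$. This is a contradiction.

If $\varepsilon=0$, then $y_j\cdots y_{j'}$ has no descent. It begins and ends with $c$, so it is constant. In particular $y_{j+1}=y_{j'-1}=c$, and
$$0=\eta+\zeta=\eta'+\zeta=\mathbf 1[c>a]+\mathbf 1[a>c]=1.$$
This is again a contradiction. ∎

**Redundancy.** The sketch takes at most $6\pi^2q(q+1)n\le36q^4n$ values. By Lemma 9, its largest fibre is a single-edit code with redundancy at most $\log n+4\log q+6$. For $q=4$ we have $\pi=5$, and there are at most $3000n<2^{12}n$ values.

**The systematic code.** Encode $x\in\Sigma^n$ as
$$x\;\gamma\;0\;1\;\psi(x),\qquad\gamma=\sum_ix_i\bmod q,$$
with $\psi(x)$ written in $\lceil\log_q(36q^4n)\rceil$ symbols. The redundancy is at most $\log n+8\log q+6$. The decoder learns the type of edit from the length of the received word $y$.

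- *Same length.* If $y_{n+1}\equiv\sum_{i\le n}y_i\pmod q$, then $x$ is intact. Otherwise $\psi(x)$ is intact.
- *Deletion.* If $y_{n+2}=0$, the deleted index is at least $n+3$, so $x$ is intact. Otherwise it is at most $n+2$, so $\psi(x)$ is intact.
- *Insertion.* If $y_{n+3}\ne0$, the inserted symbol has index at least $n+3$, so $x$ is intact. Otherwise its index is at most $n+3$, so $\psi(x)$ is intact.

If $x$ is intact, read it from the start of $y$. If $\psi(x)$ is intact, read it from the end. The first $n$, $n-1$ or $n+1$ symbols of $y$, respectively, are then obtained from $x$ by at most one edit.

There are $O(qn)$ ways to undo that edit. After computing prefix sums, the sketch of each candidate takes $O(1)$ arithmetic operations, using (7), (9) and their analogues for $\sum_id_i$. By Lemma 9, every candidate with the correct sketch equals $x$. ∎

## 8. What remains open

We do not know whether the term $O(\sqrt{\log n\log\log n})$ in Theorem 1 can be lowered to $O(\log\log n)$, or whether its algorithms can be made linear-time. Our proof uses the fact that only one edit changes the length, so it does not cover two deletions. We also do not improve the bound $\log n+O(\log\log n)$ of [1, 11] for one deletion *or* one transposition.

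## References

[1] R. Gabrys, V. Guruswami, J. Ribeiro, K. Wu. Beyond single-deletion correcting codes: substitutions and transpositions. arXiv:2112.09971.

[2] I. Smagloy, L. Welter, A. Wachter-Zeh, E. Yaakobi. Single-deletion single-substitution correcting codes. *IEEE Trans. Inf. Theory* 69 (2023), 7659–7671.

[3] W. Song, K. Cai, T. T. Nguyen. List-decodable codes for single-deletion single-substitution with list-size two. arXiv:2201.02013.

[4] Y. Sun, G. Ge. Binary codes for correcting two edits. arXiv:2403.11766.

[5] Q. D. Bui, S. Wang, M. Hagiwara, V. K. Vu. Seed recycling: explicit codes for mixed synchronization errors matching the leading term of the Gilbert–Varshamov bound. arXiv:2610.15631.

[6] H. Xie, Z. Chen. Explicit edit codes via multicoloring. arXiv:2611.16835.

[7] R. Gabrys, S. Singhvi, E. Yaakobi. Making every edit count: efficient binary edit correction at the Gilbert–Varshamov bound. arXiv:2611.04023.

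[8] E. En Gad. Polynomially larger deletion codes by linear hashing of substring counts. arXiv:2609.19493.

[9] V. I. Levenshtein. Binary codes capable of correcting deletions, insertions, and reversals. *Soviet Physics Doklady* 10 (1966).

[10] K. Cai, Y. M. Chee, R. Gabrys, H. M. Kiah, T. T. Nguyen. Correcting a single indel/edit for DNA-based data storage: linear-time encoders and order-optimality. *IEEE Trans. Inf. Theory* 67 (2021).

[11] Z. Ye, G. Ge. Substring edit correcting codes and optimal single burst-deletion correcting codes. arXiv:2610.05696.

[12] J. Brakensiek, V. Guruswami, S. Zbarsky. Efficient low-redundancy codes for correcting multiple deletions. *IEEE Trans. Inf. Theory* 64 (2018).

[13] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32 (1946).

[14] J. Sima, R. Gabrys, J. Bruck. Syndrome compression for optimal redundancy codes. *Proc. IEEE ISIT*, 2020.

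[15] A. J. van Wijngaarden, K. A. S. Immink. Construction of maximum run-length limited codes using sequence replacement techniques. *IEEE J. Sel. Areas Commun.* 28 (2010).

[16] T. M. Cover. Enumerative source encoding. *IEEE Trans. Inf. Theory* 19 (1973).

[17] G. Tenengolts. Nonbinary codes, correcting single deletion or insertion. *IEEE Trans. Inf. Theory* 30 (1984).

[18] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
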